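\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{definition}{Definition}[section]
\newtheorem{rem}[definition]{Remark}
\newtheorem{prop}[definition]{Proposition}
\newtheorem{lem}[definition]{Lemma}
\newtheorem{coro}[definition]{Corollary}
\newtheorem{teo}[definition]{Theorem}
\newtheorem{ex}[definition]{Example}

\newcommand{\C}{\mathbb C}
\newcommand{\A}{\mathcal A}
\newcommand{\Oo}{\mathcal O}
\newcommand{\M}{\mathcal M}
\newcommand{\Lift}{\operatorname{Lift}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\acod}{\mathcal A_e\text{-}\operatorname{cod}}

\title{\bf Characterising quasi-homogeneous multigerms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove the converse of the theorem of Damon and Mond: a finitely
determined multigerm $(\C^n,S)\to(\C^p,0)$ of any corank, with
$n\geq p$ in Mather's nice dimensions, is quasi-homogeneous whenever
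its discriminant Milnor number equals its $\A_e$-codimension. The
same holds for the image Milnor number of multigerms from $\C^2$ to
$\C^3$ and of corank 1 monogerms from $\C^3$ to $\C^4$. We also show
that in these cases a germ with a substantial unfolding is
quasi-homogeneous, as conjectured by Breva Ribes and Oset Sinha, and
that their conjecture is false for germs from $\C^3$ to $\C^6$.
\end{abstract}

\section{Introduction}

The Milnor and Tjurina numbers of an isolated hypersurface
singularity satisfy $\mu\geq\tau$, and Saito proved in \cite{saito}
that equality characterises the quasi-homogeneous ones. For isolated
complete intersection singularities (ICIS) of positive dimension, the
equality in the quasi-homogeneous case is due to Greuel
(\cite{greuel}), the inequality to Looijenga and Steenbrink
(\cite{ls}) and the converse to Vosegaard (\cite{vosegaard}).

For a finitely determined map germ $f:(\C^n,S)\to(\C^p,0)$ with
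$n\geq p-1$, the corresponding invariants are the $\A_e$-codimension
and the number $\mu(f)$ of vanishing cycles in the discriminant, or
image, of a stable perturbation. In 1991 Damon and Mond (\cite{dm})
proved that $\mu(f)\geq\acod(f)$ when $n\geq p$ are nice dimensions,
with equality for quasi-homogeneous germs. For $p=n+1$ this statement
is Mond's conjecture. It was proved for $n=2$ by de Jong and van
Straten and by Mond (\cite{djvs}, \cite{mond}), and recently for
corank 1 monogerms with $n=3$ by Rim\'anyi (\cite{rimanyi}).

These results leave open whether equality forces quasi-homogeneity
(see the introduction of \cite{bo}). Equality produces a liftable
vector field which is not nilpotent, but the signs of its eigenvalues
are not controlled, and Saito's theorem does not apply because the
singularities of the discriminant are in general not isolated. The
closest work is that of Breva Ribes and Oset Sinha (\cite{bo}). They
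conjecture that a finitely determined germ with a stable unfolding in
the nice dimensions is quasi-homogeneous if and only if it has a
substantial unfolding. They prove the ``only if'' part, and obtain
the ``if'' part for equidimensional monogerms of corank 1 which have
multiplicity 3 or a minimal stable unfolding. The related problem for
functions on varieties is studied in \cite{bkr}.

Here we prove that
$$\mu(f)=\acod(f)\iff f\text{ is quasi-homogeneous}$$
in the whole range of the theorem of Damon and Mond, with no
restriction on the corank or the number of branches, and in the two
cases of Mond's conjecture mentioned above. We also prove the ``if''
part of the conjecture of \cite{bo} for all these germs, and for
corank 1 multigerms with $p=n$ or $p=n+1$ in every dimension. It
fails for $(n,p)=(3,6)$. Germs of corank at least 2 with
$p=n+1\geq4$ are not covered.

The method shares features with the classification of codimension 2 multigerms
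by Oset Sinha, Ruas and Wik Atique (\cite{orw}), which builds on
\cite{damon}, \cite{cmw} and \cite{houston}. In that paper the
liftable vector fields of a stable multigerm are arranged in blocks,
one for each branch, the codimension is read from their components
normal to a section, and augmentations are detected by the analytic
stratum. We carry out a similar decomposition in the presence of a
$\C^*$-action. The analytic stratum can contribute weights of the
wrong sign only through an augmentation by a quadratic form, where
the weights can be changed. The blocks are then dealt with one branch
at a time. The use of the Jordan decomposition and the splitting of
hyperbolic pairs of variables go back to \cite{saito}.

Notation and the known results we need are collected in \S2. In \S3
we construct the graded decomposition, and in \S4 we study its
blocks. The main results are proved in \S5 and summarised in Theorem
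\ref{final}. The counterexample is given in \S6.

\section{Notation}

Let $f=\{f_1,\ldots,f_r\}:(\C^n,S)\to(\C^p,0)$ be a holomorphic
multigerm of finite singularity type. Until \S6 we assume
$n\geq p-1$. Submersive branches affect none of our statements and
are discarded. We write $\Oo_n,\Oo_p$ for the rings of functions on
source and target, $\M$ for the ideal of functions vanishing at the
base points, and $tf:\theta_n\to\theta(f)$,
$wf:\theta_p\to\theta(f)$ for the maps $\xi\mapsto df\circ\xi$ and
$\eta\mapsto\eta\circ f$. Put
$$N\mathcal K_e(f)=\frac{\theta(f)}{tf(\theta_n)+f^*\M_p\theta(f)},
\qquad
B(f)=\operatorname{coker}\big(T_0\C^p\xrightarrow{\,wf\,}
N\mathcal K_e(f)\big).$$

\begin{definition}
i) A symmetry of $f$ is a pair $(\xi,\eta)$ with $tf(\xi)=wf(\eta)$.
The fields $\eta$ which occur form the module $\Lift(f)$, and
$\widetilde\tau(f)$ is the space of their values at $0$. A stable
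germ is minimal if $\widetilde\tau(f)=0$.

ii) The germ $f$ is quasi-homogeneous if, in suitable coordinates, it
is weighted homogeneous for positive weights on the target and on the
source of each branch.
\end{definition}

A prism on $f$ is a germ $f\times\mathrm{id}$. We use the following
standard facts (\cite{mather4}, \cite{mather6}, \cite{mn}).

\begin{enumerate}
\item[(M1)] The germ $f$ is stable if and only if $B(f)=0$. An
unfolding $(f_u(x),u)$ is stable if and only if the
$\partial f_u/\partial u_l|_{u=0}$ span $B(f)$. A multigerm is stable
if and only if its branches are stable and the $\widetilde\tau(f_j)$
are in general position.

\item[(M2)] If $f$ is stable, the points over which it has the same
type as over $0$ form a manifold, the analytic stratum, whose tangent
space is $\widetilde\tau(f)=\ker(T_0\C^p\to N\mathcal K_e(f))$. For
$n\geq p$ its codimension is the total Tjurina number of the fibre.

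\item[(M3)] The germ $f$ is finitely determined if and only if it has
a representative which is stable over every $y\neq0$.

\item[(M4)] In each pair of nice dimensions there are finitely many
stable types, and all are quasi-homogeneous. The pair $(p,p)$ is nice
if and only if $p\leq8$. A zero-dimensional complete intersection
with $\tau\leq7$ is either curvilinear (of embedding dimension at
most 1), or is defined by $(xy,x^a+y^b)$ with $a,b\geq2$ and
$a+b\leq7$, or by $(x^2,y^3)$. In the last two cases $\tau\geq4$ and
the length is at most 7.
\end{enumerate}

Let $J_f$ be the ideal of $p\times p$ minors of $df$, which is zero
if $p=n+1$, and let $h$ generate the zeroth Fitting ideal of the
$\Oo_p$-module $\Oo_n/J_f$. Then $h=0$ defines the discriminant, or
the image, of $f$. For a stable unfolding $F$ with target coordinates
$(y,u)$, the corresponding equation $H$ is reduced and we may take
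$h=H(y,0)$. We write $\mu(f)$ for the discriminant Milnor number if
$n\geq p$ and for the image Milnor number if $p=n+1$.

\begin{teo}\label{known}
Let $f$ be finitely determined, with stable unfolding $F$. Suppose
that $(n,p)$ is nice, or that $p=n+1$ and $f$ has corank at most 1.
\begin{enumerate}
\item[i)] (\cite{siersma}, \cite{dm}, \cite{mond}) For small generic
$u$, $\mu(f)$ is the sum of the Milnor numbers of $H(\cdot,u)$ at its
critical points outside its zero set.

\item[ii)] (\cite{dm}, \cite{gn}) If $f$ is not stable, then
$\mu(f)>0$.

\item[iii)] (\cite{damon}, \cite{dm}) Let $n\geq p$ and suppose that
$\chi(H)=H$ for some vector field $\chi$. Let $i(y)=(y,0)$ and let
$\operatorname{Der}(H)$ be the module of fields annihilating $H$.
Then $\Lift(F)=\operatorname{Der}(H)\oplus\langle\chi\rangle$ and
$$\mu(f)=\dim\frac{\theta(i)}{ti(\theta_p)+i^*\operatorname{Der}(H)},
\qquad
\acod(f)=\dim\frac{\theta(i)}{ti(\theta_p)+i^*\Lift(F)}.$$
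The two numbers agree if $f$ is quasi-homogeneous.

\item[iv)] (\cite{fnp}) Let $p=n+1\geq3$ be nice. The module
$M(F)=(J(H)+(H))/J_y(H)$, where $J$ and $J_y$ denote the absolute and
relative Jacobian ideals, is finite over the parameter space. It is
free over it if and only if
\begin{equation}\label{mui}
\mu(f)=\acod(f)+\dim\frac{J(h)+(h)}{J(h)}.
\end{equation}
This is always the case when $n=2$ (\cite{mond}, see also \cite{fn}).
\end{enumerate}
\end{teo}

A field $\chi$ as in iii) always exists after replacing $F$ by a
prism with one more variable $s$, and $H$ by $e^sH$.

Suppose that $f$ is finitely determined and not stable, and let
$(\xi,\eta)$ be a symmetry. Its flow preserves the isolated
instability and the ideal $(h)$. Hence $\eta(0)=0$, $\xi$ vanishes on
$S$ and $\eta(h)\in(h)$. The operator
$$L\gamma=(d\eta\circ f)\gamma-d\gamma\cdot\xi,\qquad
\gamma\in\theta(f),$$
preserves $tf(\theta_n)$, $wf(\theta_p)$ and $f^*\M_p\theta(f)$, so
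the symmetry acts on $B(f)$.

\begin{definition}(\cite{houston}, \cite{bo})
A stable unfolding $F=(f_u(x),u)$ is weakly substantial if some
$\widetilde\eta\in\Lift(F)$ satisfies $\widetilde\eta(u)=Cu$, where
$C$ is a matrix of functions with $C(0)$ invertible. It is
substantial if moreover $C(0)$ can be taken diagonal.
\end{definition}

\begin{lem}\label{subs}
If $f$ is finitely determined, is not stable and has a weakly
substantial unfolding, then some symmetry acts invertibly on $B(f)$.
\end{lem}
\begin{proof}
Write $\widetilde\eta=(\eta_u,Cu)$ and let $\xi_u$ be the
$x$-component of a lift. Then
$$d_xf_u\cdot\xi_u+d_uf_u\cdot(C\circ F)u=\eta_u\circ f_u,$$
so $(\xi_0,\eta_0)$ is a symmetry of $f$. Put
$\gamma_l=\partial f_u/\partial u_l|_{u=0}$. Differentiating with
respect to $u_l$ at $u=0$ gives $L\gamma_l=\sum_kC_{kl}(0)\gamma_k$
in $B(f)$, and the $\gamma_l$ span $B(f)$.
\end{proof}

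\section{Graded multigerms and augmentations}

\begin{definition}
A grading of a smooth germ is an assignment of rational weights, of
any sign, to a system of coordinates. A map between graded germs is
graded if each component is homogeneous of degree equal to the weight
of the corresponding target coordinate. If $\phi$ is homogeneous and
$y$ is a coordinate of weight $e$, the field
$\phi\,\partial/\partial y$ has weight $e-\deg\phi$.
\end{definition}

Thus a field of weight $c$ is a derivation of degree $-c$. We write
$V_c$ and $V_{\leq0}$ for the coordinate subspaces of $V$ of weight
$c$ and of weights $\leq0$. The opposite grading is obtained by
changing all signs. After clearing denominators, a grading is a
linear circle action. By averaging, invariant submodules have
homogeneous generators, and the implicit function theorem and the
splitting lemma hold with graded changes of coordinates. In
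particular, a graded monogerm can be written in graded coordinates as
\begin{equation}\label{core}
(x,t)\mapsto(g(x,t),t),\qquad g_0=g(\cdot,0),\quad dg_0(0)=0.
\end{equation}

\begin{lem}\label{jets}
Let $f$ be finitely determined and not stable, let $(\xi,\eta)$ be a
symmetry with $\eta(h)=ch$, and let $\ell:\C\to\mathbb Q$ be
$\mathbb Q$-linear. Then $f$ is $\A$-equivalent to a graded germ $f'$
such that the weights of $B(f')$ are the images under $\ell$ of the
eigenvalues of $L$ on $B(f)$. The Euler field $E$ of the target and
the equation $h'$ associated to $f'$ satisfy $E(h')=c'h'$ with
$c'(0)=\ell(c(0))$.
\end{lem}
\begin{proof}
Fix $l>\operatorname{ord}h$. Take $N$ so large that $f$ is
$N$-determined, $\M_n^{N-1}$ annihilates $N\mathcal K_e(f)$ and
$\M_n^{N-1}\subset J_f+f^*\M_p^l\Oo_n$. The fields $\xi$ and $\eta$
induce derivations of $\Oo_n/\M_n^{N+1}$ and $\Oo_p/\M_p^{N+1}$
intertwined by $f^*$. Their semisimple parts are again derivations
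intertwined by $f^*$. In coordinates which are eigenvectors of the
semisimple parts, $f'=j^Nf$ is therefore homogeneous for complex
weights. Applying $\ell$ to these weights gives a grading of $f'$.

By Nakayama's lemma, $B(f)$ and $B(f')$ are the same quotient of
$\theta(f)/\M_n^N\theta(f)$. Regarding $\gamma$ as a derivation
$\Oo_p\to\Oo_n$, we have $L\gamma=\gamma\circ\eta-\xi\circ\gamma$, so
the semisimple part of $L$ is induced by those of $\xi$ and $\eta$.
This gives the weights of $B(f')$.

Likewise, $\Oo_n/(J_f+f^*\M_p^l\Oo_n)$ is the same $\Oo_p$-module for
$f$ and $f'$. Fitting ideals commute with base change, so $h$ and
$h'$ have the same initial form up to a scalar. This form is an
eigenvector of the linear part of $\eta$ with eigenvalue $c(0)$, so
it has degree $\ell(c(0))$ in the grading.
\end{proof}

\begin{definition}
Let $\psi:K\to B$ be a graded germ with $B\neq0$ and $d\psi(0)=0$. We
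say that $\psi$ is balanced if $\dim B\geq2$, or if $\psi$ is a
function of degree $d$ and all the variables in its quadratic part
have weight $d/2$.
\end{definition}

Let $\phi(z,t)$ be a homogeneous function of degree $d$ with
$\phi(z,0)\in\M^2$. After a graded change of $z$ depending on $t$, we
have
$$\phi=q(z')+\phi'(z'',t),\qquad \phi'(z'',0)\in\M^3,$$
with $q$ a quadratic form. If we give all the variables $z'$ the new
weight $d/2$, then $\phi$ is still homogeneous of degree $d$ and
$\phi(z,0)$ is balanced. We call this operation balancing.

The next lemma is close to the results of Scheja and Wiebe and of
Wall on symmetries of ICIS (\cite{sw}, \cite{wall}). We prove the
form that we need.

\begin{lem}\label{icis}
Let $\psi:K\to B$ be balanced and submersive at every point of
$X\setminus\{0\}$, where $X=\psi^{-1}(0)$. Let $d^-\leq d^+$ be the
extreme weights of $B$.
\begin{enumerate}
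\item[i)] Every positive weight of $K$ is smaller than $d^+$, and
every negative weight of $K$ is greater than $d^-$.
\item[ii)] If $\dim K>\dim B$, the weights of $K$ and $B$ are all
positive, all negative or all zero.
\end{enumerate}
\end{lem}
\begin{proof}
i) Let $c^-\leq c^+$ be the extreme weights of $K$. By symmetry it is
enough to exclude the case $c^+>0$, $c^+\geq d^+$. In this case
$K_{c^+}\subset X$, because monomials of order at least 2 on
$K_{c^+}$ have degree at least $2c^+>d^+$. So the Jacobian matrix is
surjective along $K_{c^+}\setminus\{0\}$. Its entries lie in $\M$,
and those which do not vanish on $K_{c^+}$ have degree at least
$c^+$. A row of degree $d^-$ gives $d^--c^-\geq c^+$.

It follows that $c^-\leq0$ and $c^-<d^-$, so $K_{c^-}\subset X$ too.
The entries which do not vanish on $K_{c^-}$ have degree at most
$c^-$, and a row of degree $d^+$ gives $d^+-c^+\leq c^-$. Hence
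$d^-=d^+=c^-+c^+$.

Consequently, on $K_{c^+}$ only the columns of weight $c^-$ are
non-zero, and their entries are linear. On $K_{c^-}$ only the columns
of weight $c^+$ are non-zero. Put $k=\dim B$. The locus where a
$k\times m$ matrix is not surjective is empty or has codimension at
most $m-k+1$, so
$$\dim K_{c^+}\leq\dim K_{c^-}-k+1,\qquad
\dim K_{c^-}\leq\dim K_{c^+}-k+1.$$
Thus $k=1$, and $\psi$ contains a product of two variables of weights
$c^-\leq0<c^+$. This is impossible since $\psi$ is balanced.

ii) If the weights of $B$ are all zero, so are those of $K$, by i).
Otherwise we may assume $d^+>0$. By i), the partial derivatives of a
component of degree $d^+$ have positive degree, so they vanish on
$K_{\leq0}$. Hence $X\cap K_{\leq0}=\{0\}$, and $\Oo_X$ is finite
over the ring of functions of the positive variables. A coordinate
$z$ of weight $\leq0$ would then satisfy on $X$ an equation
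$z^N+b_1z^{N-1}+\dots+b_N=0$, where the $b_l$ are functions of the
positive variables vanishing at $0$. The homogeneous part of degree
$N\deg z$ of this equation is $z^N=0$. An ICIS of positive dimension
is reduced, so $z\in(\psi)\subset\M^2$, which is absurd. Therefore
the weights of $K$ are positive. So are those of $B$, as no component
of $\psi$ is zero.
\end{proof}

We now give a graded block decomposition, similar to the one used in
\cite{orw}.

\begin{prop}\label{model}
Let $f$ be graded, finitely determined and not stable. After
replacing $f$ by an $\A$-equivalent graded germ with the same weights
on $B=B(f)$, there are graded minimal stable monogerms $G_j$ with
targets $W_j$, a graded space $K$ and a graded submersion
$$\pi:Z=W_1\times\dots\times W_r\times K\to B,\qquad d\pi_0(K)=0,$$
with the following properties.
\begin{enumerate}
\item[i)] The prisms on the $G_j$ form a stable multigerm $F$ with
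target $Z$, and $f$ is the transverse pull-back of $F$ to
$V=\pi^{-1}(0)$.
\item[ii)] $\Lift(F)$ is generated by the $\Lift(G_j)$ and the
constant fields along $K$. For $y\in V\setminus\{0\}$ near $0$, the
images under $d\pi_y$ of these generators span $B$.
\item[iii)] Every positive weight of $K$ is smaller than $d^+$, and
every negative weight of $K$ is greater than $d^-$, where
$d^-\leq d^+$ are the extreme weights of $B$.
\end{enumerate}
\end{prop}
\begin{proof}
Choose homogeneous $\gamma_l\in\theta(f)$ giving a basis of $B$. Then
$F=(f+\sum u_l\gamma_l,u)$ is a graded stable unfolding with target
$Z=\C^p\times B$. Let $\pi$ be the second projection. The $\gamma_l$
are independent in $B$, so (M2) gives $d\pi_0(\widetilde\tau(F))=0$.

For each branch $F_j$ choose homogeneous liftable fields, with
homogeneous lifts, whose values form a basis of
$\widetilde\tau(F_j)$. Their flows, starting from a graded complement
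$W_j$ of $\widetilde\tau(F_j)$, give a graded equivalence between
$F_j$ and a prism on a minimal stable germ $G_j$. Let $w_j:Z\to W_j$
be the corresponding projection. By (M1), $(w_1,\ldots,w_r)$ is a
submersion. We complete it to a graded system of coordinates $(w,z)$
and put $K=\{w=0\}$, so that $T_0K=\widetilde\tau(F)$. This proves i).

A field is liftable over $F_j$ if and only if its $W_j$-component
belongs to $\Oo_Z\Lift(G_j)$. Since $\Lift(F)=\bigcap\Lift(F_j)$, we
obtain the generators in ii). By coherence they also generate at
nearby points. At $y\in V\setminus\{0\}$ the unfolding $F$ is
trivial, by (M3), so $d\pi_y$ maps the values of the liftable fields
onto $B$.

If $\dim B=1$, we balance $\pi(w,z)$ with respect to $z$. This
changes neither the $G_j$ nor the weight of $B$. The restriction
$\psi=\pi|_K$ is now balanced in all cases. The fields in
$\Lift(G_j)$ vanish on $K$, so by ii) $\psi$ is submersive on
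$\psi^{-1}(0)\setminus\{0\}$. Lemma \ref{icis} gives iii).
\end{proof}

\begin{ex}
The last step changes the grading only if $f$ is an augmentation by a
quadratic form. For instance, $(x^3+z_1z_2x,z_1,z_2)$ is graded for
the weights $(1,3,-1)$, and balancing replaces them by $(1,1,1)$.
\end{ex}

From now on $\alpha\leq\beta$ denote the extreme weights of $V$. By
transversality $T_0V$ maps onto the cokernel of $dG_j(0)$. So, if
$G_j$ is written as in (\ref{core}),
\begin{equation}\label{degrees}
\text{the degrees of the components of $g$ lie in $[\alpha,\beta]$.}
\end{equation}

\begin{coro}\label{gen}
In Proposition \ref{model}, suppose that $\alpha\leq0<d^+$, and let
$\pi_+$ be a component of $\pi$ of degree $d^+$. Then some
$\Lift(G_j)$ has a homogeneous minimal generator $\delta$ of weight
at least $d^+-\alpha$ such that $\delta(\pi_+)$ does not vanish
identically on $V_{\leq0}$.
\end{coro}
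\begin{proof}
By ii), there is a homogeneous generator $\delta$, of weight $c$ say,
such that $\delta(\pi_+)$ is not identically zero on $V_\alpha$. This
function has degree $d^+-c$, and it vanishes at $0$ because
$d\pi_0(K)=0$. Non-constant monomials on $V_\alpha$ have degree at
most $\alpha$. Hence $c\geq d^+-\alpha\geq d^+>0$, and by iii)
$\delta$ is not one of the constant fields.
\end{proof}

\section{Liftable vector fields of the branches}

In this section we keep the notation of Proposition \ref{model} and
assume that
$$\alpha\leq0\leq\beta.$$
We fix a branch $G=G_j$, with target $W=W_j$, written as in
(\ref{core}). Note that the hypothesis and Proposition \ref{model}
remain valid for the opposite grading.

\subsection{The case $n>p$}

\begin{prop}\label{pure}
If $n>p$ are nice dimensions, the weights of $W$ are all positive,
all negative or all zero.
\end{prop}
\begin{proof}
We may balance $g_0$, since this only changes the grading of the
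source. Let $X_0=g_0^{-1}(0)$. As $G$ is minimal,
$T_0W\cong N\mathcal K_e(g_0)$ as graded spaces, and
$\dim W=\tau(X_0)$. We apply Lemma \ref{icis} ii) to $g_0$. If its
weights and degrees vanish, so do the weights of $W$. Otherwise we
may assume that they are positive, and we must show that
$W_{\leq0}=0$.

Let $w=(0,t)\in W_{\leq0}$ be small. Then $g(\cdot,t)$ is a small
deformation of $g_0$ by terms of equal or higher degree. Hence the
fibre $X_w$ is semi-quasi-homogeneous at $x=0$, and
$\mu(X_w,0)=\mu(X_0)$ by \cite{gh}. Moreover $\mu(X_0)=\tau(X_0)$,
since $\mu=\tau$ for quasi-homogeneous ICIS of positive dimension
(\cite{greuel}).

Take a small $y\in V_{\leq0}\setminus\{0\}$ and put
$w_0=w_j(y)\in W_{\leq0}$. Near $y$, $F$ is a prism on a stable germ
in the nice dimensions. By (M4), over a neighbourhood of $w_0$ the
map $G$ has finitely many stable types, and the singularities of its
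fibres are quasi-homogeneous. So for every $w\in W_{\leq0}$ near
$w_0$ we have
$$\tau(X_w,0)=\mu(X_w,0)=\dim W,$$
and the analytic stratum of $G$ at $w$ has dimension zero. Thus an
open subset of $W_{\leq0}$ is covered by finitely many discrete sets,
and $W_{\leq0}=0$.
\end{proof}

\subsection{The case $n=p$}

Proposition \ref{pure} has no direct analogue for stable
equidimensional germs. For example, if $x_1,x_2$ have weights $3,1$
in $g=(x_1^2+t_1x_2,x_2^2+t_2x_1)$, then $t_2$ has weight $-1$. We
bound the weights of the generators of $\Lift(G)$ instead.

Let $\Oo$ be the local ring of the source of $G$ and let $Q$ be the
cokernel of $tG$. Stability gives an exact sequence
$0\to\Lift(G)\to\theta_W\to Q\to0$, and minimality means that
$\Lift(G)\subset\M\theta_W$. Hence there is a graded isomorphism
\begin{equation}\label{tor}
\Lift(G)/\M\Lift(G)\cong\Tor_1^{\Oo_W}(Q,\C).
\end{equation}
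If $n\leq p$ and there are $s$ variables $x$, we also have the exact
sequence
\begin{equation}\label{res}
0\longrightarrow\Oo^s\xrightarrow{\ \partial g/\partial x\ }
\Oo^{s+p-n}\longrightarrow Q\longrightarrow0.
\end{equation}

For the rest of this subsection let $n=p\leq8$ and
$A=\C\{x\}/(g_0)$. Now $\Oo$ is free over $\Oo_W$, so (\ref{tor}) is
the kernel of $dg_0:A^s\to A^s$, that is, the space of derivations of
$A$.

Write $x=(x',x'')$ and $g=(g',g'')$, where $x',g'$ have positive
degrees and $x'',g''$ have non-positive degrees. The finite map $g_0$
sends the positive and the non-positive subspaces of its source into
those of its target. Hence $x'$ and $g'$ have the same number $q$ of
components, and the algebras
$$A'=\C\{x'\}/(g_0'(x',0)),\qquad A''=\C\{x''\}/(g_0''(0,x''))$$
have finite lengths $m'$ and $m''$. Let $a_1\leq\dots\leq a_q$ and
$e_1\leq\dots\leq e_q$ be the degrees of $x'$ and $g'$.

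\begin{lem}\label{dich}
We have $\dim A=m'm''$, and one of the following holds:
\begin{enumerate}
\item[a)] $e_l\leq a_{l+1}$ for $1\leq l<q$;
\item[b)] $A=A'$, $q=2$ and $e_1<2a_1+a_2$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $x''$ and $t$ be small, and suppose that the coordinates of $t$
of positive weight vanish. Every monomial in $x'$ of the $l$-th
component of $g'(\cdot,x'',t)$ has degree at least $e_l$, and the
part of degree $e_l$ is close to that of $g_0'(x',0)$. So
$g'(\cdot,x'',t)$ is semi-quasi-homogeneous and has a zero of
multiplicity $m'=\prod e_l/a_l$ at $x'=0$. By conservation of
multiplicity it has no other zeros.

It follows that the fibre of $G$ over a generic $w\in W_{\leq0}$
consists of $m''$ points of the subspace $x'=0$, at which
$\partial g''/\partial x''$ is invertible. Eliminating $x''$, the
local algebra at each of them is $\C\{x'\}/(\widetilde g)$, where
$\widetilde g$ is again semi-quasi-homogeneous of weights $a_l$ and
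degrees $e_l$. Each has length $m'$, so $\dim A=m'm''$.

The common zeros of $\Lift(f)$ form an analytic set which, by (M4),
is discrete outside the origin. So the analytic stratum of $f$ at any
small $y\neq0$ has codimension at most $p-1\leq7$. Taking
$y\in V_{\leq0}$, we find a point $w_j(y)\in W_{\leq0}$ over which
the fibre of $G$ has total Tjurina number at most 7. By
semicontinuity, $w$ can be chosen with the same property.

Suppose that one of the local algebras over $w$ is curvilinear. The
entry $(i,k)$ of $d\widetilde g(0)$ vanishes if $e_i>a_k$. If
$e_l>a_{l+1}$, the first $l+1$ columns would have rank at most $l-1$,
and the embedding dimension would be at least 2. So a) holds.

Otherwise, (M4) gives $m''=1$ and $m'\leq7$. As $dg_0(0)=0$, there
are no variables $x''$, and $m'\geq2^q$ forces $q=2$. Finally,
$e_1^2\leq e_1e_2\leq7a_1a_2<(2a_1+a_2)^2$.
\end{proof}

The following lemma consists of two known cases of Halperin's
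conjecture (see \cite{thomas} for two variables). We include the
short proof.

\begin{lem}\label{halp}
$A'$ has no non-zero derivation of negative degree.
\end{lem}
\begin{proof}
Let $P_1,\ldots,P_q$ be the equations of $A'$ and let $\delta$ be a
derivation of negative degree. Suppose first that each $P_l$ involves
only $x_1,\ldots,x_l$. This holds in case a), since $P_l\in\M^2$. The
$P_l$ form a homogeneous regular sequence, so up to a scalar $P_l$ is
monic in $x_l$, of degree $m_l$ say. The subalgebra $A_l$ generated
by $x_1,\ldots,x_l$ is then free over $A_{l-1}$ with basis
$1,\ldots,x_l^{m_l-1}$. Assume inductively that $\delta$ vanishes on
$A_{l-1}$. By its degree, $\delta x_l\in A_{l-1}$, and
$0=\delta P_l=(m_lx_l^{m_l-1}+\cdots)\delta x_l$ gives
$\delta x_l=0$.

Now let $q=2$. A derivation of a local Artinian $\C$-algebra
preserves the maximal ideal, so $\delta x_1=0$ by its degree. If
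$\delta\neq0$, it is induced by $\phi\,\partial/\partial x_2$ with
$\phi$ a non-zero homogeneous polynomial. The element
$\phi\,\partial P_1/\partial x_2$ of $(P_1,P_2)$ has degree less than
$e_1$, so it is zero. Thus $P_1$ involves only $x_1$, and the first
case applies.
\end{proof}

\begin{prop}\label{equi}
If $n=p\leq8$, the homogeneous minimal generators of $\Lift(G)$ have
weight at most $-\alpha$.
\end{prop}
\begin{proof}
We must show that a non-zero homogeneous derivation $\delta$ of $A$
has degree at least $\alpha$.

Let $I_c\subset A$ be the ideal generated by the monomials in $x'$ of
degree at least $c$. The associated graded algebra of this filtration
is a quotient of $P=A''[x']/(\overline g_1,\ldots,\overline g_q)$,
where $\overline g_l$ is the part of $x'$-degree $e_l$ of the $l$-th
component of $g_0'$. Let $\mathfrak n$ be the maximal ideal of $A''$.
Since $P/\mathfrak nP=A'$, a monomial basis of $A'$ generates $P$
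over $A''$. As $\dim A=m'm''$, the associated graded algebra equals
$P$, and it is free over $A''$ on this basis.

We claim that $\delta x'_l\in I_{a_l}$ for all $l$. If not, let $c>0$
be the largest amount by which $\delta$ lowers the filtration on
these variables. Then $\delta$ induces a non-zero $A''$-linear
derivation $\overline\delta$ of $P$ of $x'$-degree $-c$. Take $N$
maximal with $\overline\delta(P)\subset\mathfrak n^NP$. We obtain a
non-zero derivation of degree $-c$ from $A'$ to the free $A'$-module
$\mathfrak n^NP/\mathfrak n^{N+1}P$. One of its components
contradicts Lemma \ref{halp}.

Let $\sigma\leq0$ be the lowest degree occurring in $A''$. The ideal
$I_c$ is spanned by products of a basis monomial of $A'$ of degree at
least $c$ and a basis monomial of $A''$. Its non-zero homogeneous
elements therefore have degree at least $c+\sigma$. If some
$\delta x'_l\neq0$, the claim gives $\deg\delta\geq\sigma$. If some
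$\delta x''_l\neq0$, then
$\deg\delta\geq\sigma-\deg x''_l\geq\sigma$.

Finally, apply Lemma \ref{dich} to the opposite grading, and denote
its data by $A^*,a_l^*,e_l^*$. By (\ref{degrees}),
$e_l^*\leq-\alpha$. The highest degree in the complete intersection
$A^*$ is $\sum(e_l^*-a_l^*)$. In case a) this sum is at most
$-\alpha$. Since $A^*$ is the quotient of $A''$ by the variables of
weight zero, we get $\sigma\geq\alpha$, as required. In case b) we
have $A=A^*$, and directly
$$-\deg\delta\leq(e_1^*+e_2^*-a_1^*-a_2^*)-a_1^*<e_2^*\leq-\alpha.
\qedhere$$
\end{proof}

\subsection{The case $p=n+1$}

For an immersive branch, $W$ is a line and $\Lift(G)$ is generated by
a field of weight zero. Suppose that $G$ has corank 1. We order the
two components of $g$ so that $g_1(x,0)$ has order $m\geq2$ and
divides $g_2(x,0)$. Put $a=\deg x$ and $e=\deg g_2$, so that
$\deg g_1=ma$.

\begin{lem}\label{cork}
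\begin{enumerate}
\item[i)] The weights of the homogeneous minimal generators of
$\Lift(G)$ are among the numbers $-la$ $(0\leq l<m)$ and $la-e$
$(1\leq l\leq m)$.
\item[ii)] $e-(m-1)a$ is a weight of $W$.
\item[iii)] If $a>0$, then $d^+\geq2a$.
\end{enumerate}
\end{lem}
\begin{proof}
i) Let $A=\C\{x\}/(x^m)$. The module $\Tor_1^{\Oo_W}(\Oo,\C)$ is the
first Koszul homology of $g_1(x,0),g_2(x,0)$ on $\C\{x\}$, so it is
$A\epsilon$ with $\deg\epsilon=e$. From (\ref{res}) we get an exact
sequence
$$A\epsilon\,\partial_1\oplus A\epsilon\,\partial_2\longrightarrow
\Tor_1^{\Oo_W}(Q,\C)\longrightarrow xA\,\partial_x,$$
where $\partial_1,\partial_2,\partial_x$ have weights $ma,e,a$. The
statement follows from (\ref{tor}).

ii) By the Weierstrass theorems, after a translation of $x$ the fibre
of $G$ over a point of $W$ is defined by
$$x^m+\sum_{l=0}^{m-2}b_lx^l=\sum_{l=0}^{m-1}v_lx^l=0,$$
where $b_l,v_l\in\Oo_W$ are homogeneous of degrees $(m-l)a$ and
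$e-la$. These functions are coordinates on $W$, because
$T_0W\to N\mathcal K_e(g_0)$ is an isomorphism.

iii) The subspace $Y=\{v=0\}$ of $W\subset Z$ has dimension
$m-1\geq1$, and its weights are at least $2a$. It is the set of
points whose fibre has length $m$, so $\Lift(G)$ is tangent to it.
Suppose that $d^+<2a$. Then $\pi$ vanishes on $Y$, so $Y\subset V$.
Along $Y$, $d\pi$ annihilates $\Lift(G)$, and the fields of the other
branches vanish. By Proposition \ref{model} ii), a component of $\pi$
of degree $d^-$ has a partial derivative along $K$ which is not
identically zero on $Y$. This derivative lies in $\M$, so its degree
is at least $2a$. Hence $K$ has a weight $c\leq d^--2a<0$, contrary
to Proposition \ref{model} iii).
\end{proof}

\begin{lem}\label{surf}
If $(n,p)=(2,3)$ and $B$ has a non-zero weight, then every branch of
$f$ has corank at most 1.
\end{lem}
\begin{proof}
Suppose that a branch has corank 2, and let $a,b$ be the weights of
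its variables $x,y$. By (M3) it is an immersion outside the origin,
so none of its components is zero. Since $\alpha\leq0\leq\beta$, the
weights $a,b$ are not both positive or both negative. If $a=b=0$,
then the weights of $V$ vanish. By finiteness so do the weights of
the source of every branch, and hence those of $B$.

We may thus assume $a>0\geq b$. The monomials of a given degree are
then totally ordered by divisibility, so every component is a
monomial times a unit. By finiteness, two of the monomials are $x^k$
and $y^l$, with $k,l\geq2$. If the third is a power of $x$, the
branch is not immersive along the $y$-axis. Otherwise the $x$-axis is
mapped $k$-to-one onto its image, and the differential of the second
component vanishes along it, so the $k$ sheets are not transverse.
Both cases contradict (M3).
\end{proof}

\section{Quasi-homogeneous multigerms}

We call $f$ \emph{admissible} if it is finitely determined, is not
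stable and satisfies one of the following conditions:
\begin{itemize}
\item $n\geq p$ and $(n,p)$ is nice;
\item $p=n+1$, and either $n=2$ or every branch has corank at most 1.
\end{itemize}

\begin{teo}\label{graded}
Let $f$ be admissible and graded. If $B(f)$ has a non-zero weight,
then $f$ is quasi-homogeneous.
\end{teo}
\begin{proof}
We take $f$ as in Proposition \ref{model}, and choose the sign of the
grading so that $d^+>0$. We first show that the weights of $V$ are
all positive or all negative. Suppose instead that
$\alpha\leq0\leq\beta$. Let $\delta\in\Lift(G_j)$ be the generator
given by Corollary \ref{gen}. Its weight $c$ satisfies
$$c\geq d^+-\alpha>-\alpha\geq0.$$

If $n>p$, we use Proposition \ref{pure}. When the weights of $W_j$
are positive, $w_j$ vanishes on $Z_{\leq0}$, and so does $\delta$.
Otherwise $W_j\subset Z_{\leq0}$, so $\delta$ is tangent to
$Z_{\leq0}$, where $\pi_+$ is identically zero. In both cases
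$\delta(\pi_+)$ vanishes on $Z_{\leq0}\supset V_{\leq0}$, which
contradicts the choice of $\delta$.

If $n=p$, the inequality $c>-\alpha$ contradicts Proposition
\ref{equi}.

If $p=n+1$, all branches have corank at most 1, by hypothesis or by
Lemma \ref{surf}. Since $c>0$, the branch $G_j$ is not immersive. Let
$m,a,e$ be as in Lemma \ref{cork}. If $a\leq0$, then
$c\leq\max(-ma,-e)\leq-\alpha$ by (\ref{degrees}). Hence $a>0$,
$c\leq ma-e$ and $d^+\geq2a$. The weight $\nu=e-(m-1)a$ of $W_j$
therefore satisfies
$$\nu\leq a-c\leq\alpha+a-d^+<\alpha.$$
Since $T_0Z\cong T_0V\oplus B$, it must be a weight of $B$. So
$d^-\leq\nu<0$. As $2a\leq ma\leq\beta$, we obtain $\beta>0$ and
$$d^++d^-\leq\alpha+\beta/2.$$
Because $d^-<0$, the same argument applies to the opposite grading,
and gives $d^++d^-\geq\beta+\alpha/2$. Thus $\beta\leq\alpha\leq0$, a
contradiction.

We may therefore assume that the weights of $V$ are positive, and it
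remains to consider the source of each branch. If $n\leq p$, its
non-positive subspace is mapped to $0$, so it is zero by finiteness.
If $n>p$, write the branch as in (\ref{core}). Then $t$ and $g$ have
positive degrees. We balance $g_0$, which does not alter the target,
and Lemma \ref{icis} ii) shows that the weights of $x$ are positive.
\end{proof}

Collecting these results we obtain the main theorem.

\begin{teo}\label{final}
Let $f:(\C^n,S)\to(\C^p,0)$ be finitely determined.
\begin{enumerate}
\item[1)] If $f$ is admissible, the following are equivalent:
\begin{enumerate}
\item[i)] $f$ is quasi-homogeneous;
\item[ii)] $\eta(h)=h$ for some $\eta\in\Lift(f)$;
\item[iii)] some symmetry of $f$ is not nilpotent on $B(f)$.
\end{enumerate}
\item[2)] Suppose that $n\geq p$ are nice dimensions, or that
$(n,p)=(2,3)$, or that $f$ is a corank 1 monogerm with $(n,p)=(3,4)$.
Then $\mu(f)=\acod(f)$ if and only if $f$ is quasi-homogeneous.
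\end{enumerate}
\end{teo}
\begin{proof}
1) If i) holds, the Euler field $E$ is liftable and $E(h)=ch$ with
$c(0)>0$, so $\eta=E/c$ satisfies ii).

Assume ii). By Lemma \ref{jets} with $\ell(1)\neq0$, we may suppose
that $f$ is graded and $E(h)=ch$ with $c$ a unit. If iii) fails, the
weights of $B(f)$ are all zero. The parameters of the graded stable
unfolding $F=(f+\sum u_l\gamma_l,u)$ then have weight zero, so $E$ is
liftable over $F$ and has no component in the $u$-directions. Hence
$E(H)=\widetilde cH$ with $\widetilde c$ a unit, and $H(\cdot,u)$ has
no critical points outside its zero set. This contradicts Theorem
\ref{known} i) and ii).

If iii) holds, apply Lemma \ref{jets} with a form $\ell$ which does
not vanish on some eigenvalue of $L$. Theorem \ref{graded} gives i).

2) If $f$ is stable, both numbers are zero and $f$ is
quasi-homogeneous by (M4). So we assume that $f$ is admissible.

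Let $n\geq p$. One implication is the theorem of Damon and Mond.
Conversely, if the two numbers agree, Theorem \ref{known} iii) gives
$\chi\circ i\in ti(\theta_p)+i^*\operatorname{Der}(H)$. So there is
$\delta\in\operatorname{Der}(H)$ such that the liftable field
$\chi-\delta$ is tangent to $u=0$. Its restriction $\eta$ is liftable
over $f$ and satisfies $\eta(h)=h$. By 1), $f$ is quasi-homogeneous.

Let $p=n+1$. Since $f$ is the normalisation of its image, $\Lift(f)$
consists of all fields tangent to the image. Thus ii) says that
$h\in J(h)$, and it is enough to know formula (\ref{mui}). For $n=2$
this is part of Theorem \ref{known} iv).

For a corank 1 monogerm $f=(x_1,x_2,p_1,p_2)$ with $n=3$, formula
(\ref{mui}) follows from \cite{rimanyi} by the reduction argument of
\cite{fnp}, which we recall. By \cite[Theorem D]{rimanyi} there is a
finitely determined germ $f_0=(x_1,x_2,P_1,P_2)$ with $P_1,P_2$
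homogeneous of degrees greater than the determinacy degree of $f$.
The main theorem of \cite{rimanyi} gives $\mu(f_0)=\acod(f_0)$, so
(\ref{mui}) holds for $f_0$. Take a stable unfolding $F$ of $f_0$
containing the family $f_t=(x_1,x_2,P_1+tp_1,P_2+tp_2)$. Then $M(F)$
is free over the parameter space, and so are its stalks at nearby
points. Hence (\ref{mui}) holds for $f_t$ when $t\neq0$ is small, and
$f_t$ is $\A$-equivalent to $f$.
\end{proof}

Lemma \ref{subs} now gives the following.

\begin{coro}\label{conj}
An admissible multigerm with a substantial, or weakly substantial,
unfolding is quasi-homogeneous.
\end{coro}

\begin{rem}
\begin{enumerate}
\item[i)] Theorem \ref{graded} and Corollary \ref{conj} also hold for
non-stable finitely determined equidimensional multigerms of corank 1
in every dimension. Indeed, the bound $p\leq8$ was used only for
Proposition \ref{equi}. If $A=\C\{x\}/(x^m)$ and $a=\deg x$, the
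derivations have degrees $la$ with $0\leq l\leq m-2$, and
$la\geq\min(0,ma)\geq\alpha$ by (\ref{degrees}).

\item[ii)] Part 2) of Theorem \ref{final} holds, with the same proof,
for any other admissible germ with $p=n+1$ which satisfies
(\ref{mui}). We do not prove (\ref{mui}) for these germs.
\end{enumerate}
\end{rem}

\section{A counterexample from $\C^3$ to $\C^6$}

The conjecture in \cite{bo} places no restriction on $p-n$. When
$p\geq2n$ a finitely determined germ is an embedding outside the
origin, and this leaves room for weights of both signs.

\begin{prop}
Let $\Phi=x_1^5+x_2^5+x_1^3x_2^3y^2$ and
$$f(x_1,x_2,y)=(x_1,\,x_2,\,y^2,\,y\Phi,\,x_1^6y,\,y^7).$$
Then $f$ is finitely determined and has a substantial unfolding which
has the least possible number of parameters and lies in the nice
dimensions. However, $f$ is not quasi-homogeneous.
\end{prop}
\begin{proof}
The functions $\Phi,x_1^6,y^6$ vanish simultaneously only at $0$. So
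$f$ is an injective immersion outside the origin, and it is finitely
determined. The fields $y\partial_4,y\partial_5,y\partial_6$ form a
basis of $B(f)$. Hence
$$F=\big(x_1,x_2,y^2,y(\Phi+u_1),y(x_1^6+u_2),y(y^6+u_3),
u_1,u_2,u_3\big)$$
is a stable unfolding with the least number of parameters, and
$(6,9)$ is a nice pair. It is graded for the weights $2,2,-1$ of
$x_1,x_2,y$ and $10,12,-6$ of $u_1,u_2,u_3$. Its Euler field shows
that it is substantial.

Suppose that $f$ is quasi-homogeneous. Then there is a symmetry
$(\xi,\eta)$ such that the linear part of $\xi$ has positive
eigenvalues. The derivation $\xi$ preserves the subring
$$f^*\Oo_6=\C\{x_1,x_2,y^2\}\oplus yI,\qquad
I=(\Phi,x_1^6,y^6)\subset\C\{x_1,x_2,y^2\},$$
and therefore its conductor in $\Oo_3$, which is $I\Oo_3$. Thus
$$\xi(\Phi)=c\,\Phi+c_1x_1^6+c_2y^6$$
for some $c,c_1,c_2\in\Oo_3$. Put $\lambda=c(0)/5$. The terms of
order 5 show that $\xi(x_i)\equiv\lambda x_i$ modulo $\M^2$ for
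$i=1,2$. The eigenvalues of $\xi$ are then $\lambda,\lambda$ and the
coefficient $b$ of $y$ in $\xi(y)$. Comparing the coefficients of
$x_1^3x_2^3y^2$ gives $6\lambda+2b=5\lambda$. So $\lambda$ and $b$
cannot both be positive.
\end{proof}

\end{document}
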